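\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Peak}{Peak}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rows}{rows}
\DeclareMathOperator{\cols}{cols}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Descent sets and peak sets of skew tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

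\begin{abstract}
We determine which sets are descent sets of standard tableaux of a given skew shape, and which are peak sets of standard tableaux of a given shifted skew shape. The first criterion is a system of inequalities of Gale--Ryser type. It proves McNamara's conjecture on the quasisymmetric support of skew Schur functions. The second consists of two systems of inequalities and two sporadic obstructions.
\end{abstract}

\maketitle

\section{Introduction}

Gessel \cite{Ge} expanded a skew Schur function in fundamental quasisymmetric functions, with one term for the descent set of each standard tableau. Stembridge \cite{Ste} found the shifted counterpart, which expands a skew Schur Q-function in peak functions according to the peak sets of shifted tableaux. Dually, these expansions describe how the descent algebra and the peak algebra project to symmetric functions. Poirier and Reutenauer \cite{PR} accounted for the first projection by grouping permutations into Knuth classes, and Jing and Li \cite{JL} accounted for the second with shifted Knuth classes. In both cases the coefficients count tableaux with a given shape and a given descent or peak set. For straight shapes they are also decomposition numbers at $q=0$, of the Hecke algebra \cite{DKLT} and, up to powers of $2$, of the Hecke--Clifford algebra \cite{BHT}.

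The first question about these coefficients is which of them are nonzero. If the descent set is only required to lie in a given set, the count is a skew Kostka number, and the answer is a comparison in dominance order. An exact descent set leads to an alternating sum of Kostka numbers. Reiner, Shaw and van Willigenburg \cite{RSW} introduced the row overlap partitions of a skew shape, and McNamara \cite{Mc1} related them to Schur positivity. In \cite{Mc2} he proved that if every descent set occurring for a shape $B$ also occurs for a shape $A$, then the overlap partitions of $A$ are dominated by those of $B$. He conjectured the converse and proved it in special cases. For straight shapes the question asks for the Schur support of a ribbon, which was studied for special classes of ribbons by Gaetz, Hardt and Sridhar \cite{GHS} and by Azenhas and Mamede \cite{AM}. We are not aware of an earlier criterion for peak sets.

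In this paper we answer the question in both settings and for all skew shapes. Let $\rho_{k,l}(A)$ be the number of rectangles with $k+1$ rows and $l+1$ columns in a skew shape $A$, and let $R_D$ be the ribbon of the same size with descent set $D$. We prove in Theorem \ref{des} that some standard tableau of shape $A$ has descent set $D$ if and only if, for all $k,l\geq0$,
\[
\text{deleting any $k$ rows and $l$ columns of $R_D$ leaves at least $\rho_{k,l}(A)$ cells.}
\]
McNamara's conjecture follows. So does a criterion for the existence of a permutation with prescribed descent set and inverse descent set. This complements the recent determination of the largest such classes \cite{SM}. The theorem is a special case of one in which $A$ is an arbitrary diagram and the ribbon is an arbitrary forest in the sense of Liu \cite{Liu}.

The answer for peak sets, Theorem \ref{peak}, has more parts. The shifted form of the inequalities above is not sufficient. There is a second system of inequalities, and there are exactly two further obstructions. They reflect the facts that two lines in the projective plane meet in a point and that two planes in projective $3$-space meet in a line. As a special case we find all $P_\la$ that occur in the expansion of a peak class given in \cite[\S4.3]{JL}.

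Our method replaces the count by a question of linear algebra. A tableau exists exactly when a square system of equations $M(u,v)=0$, with generic vectors $u,v$ and an unknown bilinear form $M$, is nonsingular. The use of generic linear algebra to detect nonzero Littlewood--Richardson coefficients is due to Belkale \cite{Be} and, in the shifted case, to Purbhoo and Sottile \cite{PS}. To apply it to peak sets we need a theorem of Pawlowski \cite{Paw}. The new observation is that our equations are indexed by the edges of a forest, so their rank can be found by removing one leaf at a time. The resulting formulas are in the spirit of Rado's theorem on independent transversals \cite{Ra}.

The paper is arranged as follows. In \S2 we fix notation and recall the descent and peak expansions. In \S3 we prove the key lemmas on generic bilinear equations. Descent sets are treated in \S4 and peak sets in \S5, which closes with two questions.

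\section{Background}

\subsection{Notation and definitions}
Write $[m,n]=\{m,m+1,\dots,n\}$ and $[n]=[1,n]$. A \emph{diagram} is a finite set of cells $(i,j)\in\bN^2$, where $i$ is the row and $j$ is the column. We order cells componentwise. A \emph{skew shape} is a convex diagram, that is, one containing every cell that lies between two of its cells. A \emph{rectangle} is a product of two intervals. For $k,l\geq0$ put
\[
\rho_{k,l}(A)=|\{(i,j)\in A\,:\,(i+k,j+l)\in A\}|.
\]

The shifted diagram of a strict partition $\la$ is $\{(i,j):i\leq j<i+\la_i\}$. A \emph{shifted skew shape} is a difference $A=\la/\mu$ of two such diagrams with $\mu\subseteq\la$. The union $\hat A$ of $A$ and its transpose is then a skew shape. Let $\delta(A)$ be the number of cells $(i,i)$ in $A$. Let $\kappa_k(A)$ be the largest $m\geq1$ such that $\hat A$ contains a rectangle with $k+1$ rows and $k+m$ columns, and put $\kappa_k(A)=0$ if there is no such $m$. For a straight shifted shape,
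\begin{equation}\label{straight}
\rho_{k,k}(\la)=\la_{k+1}+\la_{k+2}+\cdots,\qquad
\kappa_k(\la)=\la_{k+1},\qquad \delta(\la)=\ell(\la).
\end{equation}

A \emph{standard tableau} of a skew or shifted skew shape with $n$ cells is an order-preserving bijection $T$ from the shape to $[n]$. Its \emph{descent set} $\Des(T)$ consists of those $i$ for which $i+1$ lies in a lower row than $i$. Its \emph{peak set} is
\[
\Peak(T)=\{i\in\Des(T)\,:\,i>1,\ i-1\notin\Des(T)\}.
\]
For $w\in\fs_n$ we put $\Des(w)=\{i:w_i>w_{i+1}\}$ and define $\Peak(w)$ in the same way. A \emph{peak set in $[n]$} is a subset of $[2,n-1]$ with no two consecutive elements.

For $D\subseteq[n-1]$, the \emph{ribbon} $R_D$ is the skew shape with cells numbered $1,\dots,n$ in which cell $i+1$ is directly above cell $i$ if $i\in D$, and directly to its right otherwise. Any diagram can be viewed as a bipartite graph whose vertices are its nonempty rows and columns and whose edges are its cells. It is a \emph{forest} if this graph has no cycle. Ribbons are forests.

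\subsection{The two expansions}
Let $F_D$ and $K_J$ be the fundamental quasisymmetric functions and the peak functions of degree $n$. Each family is linearly independent. By \cite{Ge},
\begin{equation}\label{gessel}
|\{T\text{ of shape }A\,:\,\Des(T)=D\}|=\langle s_A,s_{R_D}\rangle,
\end{equation}
and this is the coefficient of $F_D$ in $s_A$. For a shifted skew shape $A$, let $g(A,J)$ be the number of its standard tableaux with peak set $J$. Then $Q_A=\sum_Jg(A,J)K_J$ by \cite{Ste}. The shifted Poirier--Reutenauer algebra gives the dual formula \cite[\S4.3]{JL}
\[
\Phi_J:=\sum_{w\in\fs_n,\ \Peak(w^{-1})=J}F_{\Des(w)}=\sum_{\nu\text{ strict}}g(\nu,J)P_\nu .
\]
The coefficient of $Q_\nu$ in $Q_{\la/\mu}$ equals that of $P_\la$ in $P_\mu P_\nu$ \cite[Ch. III]{Mac}. Hence
\begin{equation}\label{skewpeak}
g(\la/\mu,J)=\text{the coefficient of $P_\la$ in $P_\mu\Phi_J$}.
\end{equation}

\section{Generic bilinear equations}

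Fix $N$ so that the diagrams under discussion lie in $[N]^2$, and let $V=\bC^N$. We identify bilinear forms on $V$ with matrices. For a diagram $B$, let $\cM(B)$ be the space of forms supported on $B$. For a shifted skew shape $A$, let $\cS(A)$ be the space of symmetric forms in $\cM(\hat A)$. These spaces have dimensions $|B|$ and $|A|$. For linear forms $\xi,\eta$ we write $\xi\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$.

A family of vectors is \emph{generic} if all their coordinates are algebraically independent over $\mathbb{Q}$. The vectors in any one system of equations below form a generic family. The dimension of the solution space does not depend on this family, and it can only grow when the vectors are specialized. We use two further facts.

(G1) Any $m$ generic vectors impose $\min(m,|X|)$ independent conditions on the linear forms supported on a set $X\subseteq[N]$.

(G2) If a system does not involve the vector $v$, its solution space has a basis defined over the field generated by the coordinates of the other vectors. A polynomial over this field that vanishes at $v$ vanishes identically.

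For generic $p_1,\dots,p_k,q_1,\dots,q_l$ put
\begin{align*}
\cM_{k,l}(B)&=\{M\in\cM(B)\,:\,M(p_s,\cdot)=0\text{ and }M(\cdot,q_t)=0\text{ for all }s,t\},\\
\cS_k(A)&=\{M\in\cS(A)\,:\,M(p_s,\cdot)=0\text{ for all }s\}.
\end{align*}

\begin{lem}\label{rect}
If $A$ is a skew shape, then $\dim\cM_{k,l}(A)=\rho_{k,l}(A)$. If $A$ is a shifted skew shape, then $\dim\cS_k(A)=\rho_{k,k}(A)$.
\end{lem}

\begin{proof}
Let $A$ be a skew shape. By (G1), for each $i\leq N-k$ there is a linear form $\xi_i$ supported on $[i,i+k]$, with $i$th coefficient $1$, that vanishes at $p_1,\dots,p_k$. Define $\eta_j$ in the same way from $q_1,\dots,q_l$. The forms $\xi_i\otimes\eta_j$, for the cells $(i,j)$ counted by $\rho_{k,l}(A)$, are linearly independent, and by convexity they lie in $\cM_{k,l}(A)$.

For the upper bound, specialize $p_s$ and $q_s$ to $(s,s^2,\dots,s^N)$ and regard $M$ as the polynomial $\sum M_{ij}x^iy^j$. The equations say that
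\[
M=M'\prod_{s=1}^k(x-s)\prod_{t=1}^l(y-t)
\]
for a polynomial $M'$. A minimal exponent of $M'$ is an exponent of $M$, and so is the translate by $(k,l)$ of a maximal exponent of $M'$. Every exponent $(i,j)$ of $M'$ lies between a minimal and a maximal one. By convexity, $(i,j)$ and $(i+k,j+l)$ both belong to $A$. So $M'$ ranges over a space of dimension at most $\rho_{k,l}(A)$.

In the shifted case apply the same argument to $\hat A$. Use the forms $\xi_i\xi_j$ with $i\leq j$ for the lower bound, and note that $M'$ is symmetric.
\end{proof}

Let $E$ be a diagram. Attach a generic vector $u_i$ to each of its rows and a generic vector $v_j$ to each of its columns. The \emph{equations of $E$} are $M(u_i,v_j)=0$ for $(i,j)\in E$. If $S$ is a set of $k(S)$ rows and $l(S)$ columns of $E$, let $E\setminus S$ be the set of cells lying in none of them.

\begin{lem}\label{forest}
Let $B$ be a diagram and $E$ a forest. The space of solutions in $\cM_{k,l}(B)$ of the equations of $E$ has dimension
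\[
d=\max_S\bigl(\dim\cM_{k+k(S),\,l+l(S)}(B)-|E\setminus S|\bigr).
\]
\end{lem}

\begin{proof}
Impose $M(u_i,\cdot)=0$ and $M(\cdot,v_j)=0$ for the rows and columns in $S$. Only the equations of $E\setminus S$ remain, so $d$ is at least the maximum.

We prove the reverse inequality by induction on $|E|$, for all $k,l$. The empty case is clear. Otherwise $E$ has a leaf, which by symmetry we take to be a column $j$ with the single cell $(i,j)$. Let $\cN$ be the solution space for $E'=E\setminus\{(i,j)\}$.

If $M(u_i,v_j)$ does not vanish on $\cN$, then $\dim\cN=d+1$. Induction gives a set $S$ whose value for $E'$ is $d+1$, and its value for $E$ is at least $d$. If $M(u_i,v_j)$ vanishes on $\cN$, then $M(u_i,\cdot)=0$ for all $M\in\cN$ by (G2). The solutions for $E$ are then exactly the solutions in $\cM_{k+1,l}(B)$ for $E$ with row $i$ deleted. Apply induction to this forest and add row $i$ to the resulting set.
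\end{proof}

The symmetric case needs graphs with loops. A \emph{looped forest} $G$ is obtained from a forest, whose vertices we call \emph{main}, by attaching to each main vertex one loop and any number of \emph{pendant edges} leading to new vertices. Let $|G|$ be the number of all edges, including loops. Let $a(G)$ be the number of loops and pendant edges, which is also the number of vertices. For a set $S$ of main vertices, $G\setminus S$ is obtained by deleting these vertices, all edges meeting them, and the free ends of their pendant edges. For $\gamma\in\{3,4\}$, we call $G$ \emph{exceptional of order $\gamma$} if it has no pendant edges and has exactly two components, each with $\gamma-1$ vertices.

We identify the vertices of $G$ with generic vectors. The \emph{equations of $G$} are $M(u,v)=0$, one for each edge $uv$, where $u=v$ for a loop.

\begin{lem}\label{loop}
Let $A$ be a shifted skew shape and $G$ a looped forest. Let $d$ be the dimension of the space of solutions in $\cS_k(A)$ of the equations of $G$. Then $d$ is the largest of the following numbers, where $S$ runs over the sets of main vertices and $m=k+|S|$:
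\begin{enumerate}
\item $\rho_{m,m}(A)-|G\setminus S|$;
\item $\kappa_m(A)-a(G\setminus S)$;
\item the number $1$, if $G\setminus S$ is exceptional of order $\gamma$ and $\delta(A)\geq m+\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that each number is a lower bound. For (1) this follows from Lemma \ref{rect} as before. Let $W$ consist of $p_1,\dots,p_k$ and the vectors in $S$, so that $|W|=m$.

For (2) we may assume $\kappa_m(A)>0$. Take a rectangle $X\times Y\subseteq\hat A$ with $|X|=m+1$ and $|Y|=m+\kappa_m(A)$. Fix $\xi\neq0$ supported on $X$ and vanishing on $W$. Then $\xi\eta$ is a solution whenever $\eta$ is supported on $Y$ and vanishes on $W$ and at all vertices of $G\setminus S$.

For (3), convexity shows that $\hat A$ contains a square $X\times X$ with $|X|=m+\gamma$. Choose nonzero $\xi,\eta$ supported on $X$ and vanishing on $W$, with $\xi$ also vanishing on one component of $G\setminus S$ and $\eta$ on the other. Then $\xi\eta$ is a nonzero solution.

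We now prove, by induction on $|G|$ and for all $k$, that one of the numbers is at least $d$. If $d=0$ or $G$ is empty, use (1) with $S$ the set of all main vertices. So assume that $d\geq1$ and that $G$ is nonempty. If $G$ has a pendant edge, let $v$ be its free end. Otherwise let $v$ be a main vertex with at most one neighbor other than itself. In either case call the neighbor $u$, if it exists. The vertex $v$ occurs in $e$ equations, where $e$ is $1$ or $2$. Let $\cN$ be the solution space of the remaining equations.

\emph{Case 1: the $e$ equations are independent on $\cN$.} Then $\dim\cN=d+e\geq2$. By induction, a number of type (1) or (2) for the graph without $v$ is at least $d+e$. Restoring $v$ lowers it by at most $e$.

\emph{Case 2: $u$ exists and $M(u,\cdot)=0$ for all $M\in\cN$.} Then the solutions for $G$ are the solutions in $\cS_{k+1}(A)$ for $G\setminus\{u\}$. Apply induction and add $u$ to the resulting set.

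Since $\cN\neq0$, the function $M\mapsto M(v,v)$ is nonzero on $\cN$ by (G2). If $u$ exists and Case 2 fails, so is $M\mapsto M(u,v)$. This leaves one possibility.

\emph{Case 3: $G$ has no pendant edges, $e=2$, and these two functions are nonzero and proportional on $\cN$.} Now $\dim\cN=d+1\geq2$. By (G2),
\begin{equation}\label{prop}
M(x,x)\,M'(u,x)=M'(x,x)\,M(u,x)\qquad(M,M'\in\cN,\ x\in V).
\end{equation}
Fix $M'$ with $M'(u,\cdot)\neq0$, taken from a basis as in (G2). By \eqref{prop} the map $M\mapsto M(u,\cdot)$ is injective on $\cN$. Hence some $M(u,\cdot)$ is not a multiple of $M'(u,\cdot)$, and \eqref{prop} forces the polynomial $M'(u,x)$ to divide $M'(x,x)$. Let $\xi(x)$ be the quotient. Then every $M\in\cN$ has the form
\[
M=\xi\eta,\qquad\eta=M(u,\cdot).
\]
We have $\xi(v)\neq0$ by (G2). The loop at $u$ gives $\eta(u)=0$, so $\eta=M(u,\cdot)=\frac12\xi(u)\eta$ and $\xi(u)=2$. In particular $\xi$ and $\eta$ are linearly independent when $M\neq0$.

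Let $X$ be the smallest interval containing the support of $\xi$, and let $Y=\{j:X\times\{j\}\subseteq\hat A\}$. By convexity $Y$ is an interval. Let $M=\xi\eta\in\cN$ be nonzero, and let $j_1$ and $j_2$ be the least and greatest indices in the support of $\eta$. The entries of $M$ at $(\min X,j_1)$ and $(\max X,j_2)$ are nonzero. By convexity again, $\eta$ is supported on $Y$.

Let $Z$ be the set of vertices of $G$ at which $\xi$ vanishes, and let $Z'$ be the set of the other vertices, so that $u,v\in Z'$. Let $S$ consist of the vertices of $Z$ with a neighbor in $Z'$, and put $m=k+|S|$. Suppose that $\xi\eta$ is a nonzero solution for $G$. The loops force $\eta$ to vanish on $Z'$, and the edges between $S$ and $Z'$ force it to vanish on $S$. Since $\xi$ and $\eta$ are independent, both vanish at $p_1,\dots,p_k$. The solutions form a space of dimension $d$, so (G1) gives
\[
|X|\geq m+\alpha,\qquad|Y|\geq m+\beta,\qquad
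\text{where }\alpha=|Z\setminus S|+1,\quad\beta=|Z'|+d.
\]
If $\alpha=1$, then $a(G\setminus S)=|Z'|$ and $\kappa_m(A)\geq\beta$, so the number (2) is at least $d$.

Let $\alpha\geq2$. Let $X'$ consist of the first $\alpha$ elements of $X$ and $Y'$ of the first $\beta$ elements of $Y$, and put $\gamma=|X'\cap Y'|$. Each unordered pair $\{i,j\}$ with $i\in X'$ and $j\in Y'$ gives a cell counted by $\rho_{m,m}(A)$. Thus $\rho_{m,m}(A)\geq\alpha\beta-\binom\gamma2$. No edge joins $Z\setminus S$ to $Z'$, so
\[
|G\setminus S|\leq(2|Z\setminus S|-1)+(2|Z'|-1),
\]
with equality only if both parts are connected. Together these give
\begin{equation}\label{defect}
\rho_{m,m}(A)-|G\setminus S|-d\ \geq\ (\alpha-2)(\beta-2)+d-\binom\gamma2 .
\end{equation}
For $\gamma\leq2$ the right side is nonnegative. For $\gamma\geq3$ it is at least
\[
(\gamma-2)^2+1-\binom\gamma2=\frac{(\gamma-2)(\gamma-5)}2,
\]
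which is nonnegative for $\gamma\geq5$ and equals $-1$ for $\gamma=3,4$. So the number (1) is at least $d$, unless $\gamma\in\{3,4\}$ and all these estimates are equalities. In that case $\alpha=\beta=\gamma$, $d=1$, and $G\setminus S$ is exceptional of order $\gamma$. Moreover $X'=Y'$, so $X$ and $Y$ share their first $m+\gamma$ elements and $\delta(A)\geq m+\gamma$. This is (3).
\end{proof}

\section{Descent sets of skew tableaux}

\subsection{Preliminaries}
Let $B$ be a diagram with $n$ cells, numbered in any way. Let $\mathbf r_B\in\bC\fs_n$ be the idempotent that symmetrizes its rows, and $\mathbf c_B$ the one that antisymmetrizes its columns. The \emph{Specht module} of $B$ is $\bC\fs_n\mathbf c_B\mathbf r_B$. We write $s_B$ for its Frobenius characteristic and put $\supp B=\{\la:\langle s_B,s_\la\rangle>0\}$. For a skew shape, $s_B$ is the skew Schur function \cite{JP}. Take $N\geq n$.

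\begin{lem}\label{link}
Let $B$ and $E$ be diagrams with $n$ cells.
\begin{enumerate}
\item $\langle s_B,s_E\rangle>0$ if and only if the equations of $E$ have no nonzero solution in $\cM(B)$.
\item $\dim\cM_{k,l}(B)=\min\{\rho_{k,l}(\la):\la\in\supp B\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega_B\in\bigwedge^n(V\otimes V)$ be the wedge product of the $e_i\otimes e_j$ with $(i,j)\in B$. Under $GL(V)\times GL(V)$ we have the multiplicity-free decomposition
\[
\textstyle\bigwedge^n(V\otimes V)=\bigoplus_{\la\vdash n}S_\la V\otimes S_{\la'}V,
\]
which is orthogonal for the standard Hermitian form. We claim that $\omega_B$ has a nonzero component in the summand $\la$ exactly when $\la\in\supp B$.

Let $\mathbf e,\mathbf f\in V^{\otimes n}$ be the tensors of basis vectors that list the rows and the columns of the cells. Their stabilizers in $\fs_n$ are the row group $R$ and the column group $C$, and $\omega_B$ is the antisymmetrization of $\mathbf e\otimes\mathbf f$. By Schur--Weyl duality, the projection to the summand $\la$ is given by the central idempotent $\pi_\la$ acting on the first factor. The squared norm of the component is therefore a positive multiple of
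\[
\sum_{w\in\fs_n}\sgn(w)\langle\pi_\la w\mathbf e,\mathbf e\rangle\langle w\mathbf f,\mathbf f\rangle
=\frac{\chi^\la(1)}{n!}\sum_{c\in C,\,r\in R}\sgn(c)\chi^\la(cr).
\]
This is a positive multiple of $\chi^\la(\mathbf c_B\mathbf r_B)$. The trace of a product of two orthogonal projections vanishes only if the product does. So the component is nonzero exactly when $\mathbf c_B\mathbf r_B$ acts nontrivially on the irreducible module $\la$, which is the claim. It follows that $\omega_B$ generates the sum of the summands indexed by $\supp B$.

(1) Put $u_i=ge_i$ and $v_j=he_j$. Up to sign, the determinant of the equations of $E$ on $\cM(B)$ is the coefficient of $\omega_B$ in $(g,h)\omega_E$. It vanishes for all $g,h$ exactly when $\omega_B$ is orthogonal to the module generated by $\omega_E$, that is, when $\supp B$ and $\supp E$ are disjoint.

(2) Let $H$ be spanned by the $e_i\otimes e_j$ with $i>k$ and $j>l$. We have $\dim\cM_{k,l}(B)\geq t$ exactly when every translate of the span of the cells of $B$ meets $H$ in dimension at least $t$. Equivalently, the module generated by $\omega_B$ lies in $\bigwedge^tH\wedge\bigwedge^{n-t}(V\otimes V)$. This module is the sum of those generated by the $\omega_\la$ with $\la\in\supp B$. So $\dim\cM_{k,l}(B)$ is the least of the numbers $\dim\cM_{k,l}(\la)$, and Lemma \ref{rect} applies.
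\end{proof}

\subsection{The criterion}

\begin{theorem}\label{gen}
Let $B$ be a diagram and $E$ a forest, both with $n$ cells. Then $\langle s_B,s_E\rangle>0$ if and only if, for all $k,l\geq0$, deleting any $k$ rows and $l$ columns of $E$ leaves at least
\[
\min\{\rho_{k,l}(\la)\,:\,\la\in\supp B\}
\]
cells. If $B$ is a skew shape, this minimum equals $\rho_{k,l}(B)$.
\end{theorem}

\begin{proof}
By Lemma \ref{link}(1), the pairing is positive exactly when $d=0$ in Lemma \ref{forest}, taken with $k=l=0$. This means that $|E\setminus S|\geq\dim\cM_{k(S),l(S)}(B)$ for every $S$. These dimensions are given by Lemma \ref{link}(2), and for skew shapes by Lemma \ref{rect}.
\end{proof}

Taking $E=R_D$ and using \eqref{gessel}, we obtain our first main result.

\begin{theorem}\label{des}
Let $A$ be a skew shape with $n$ cells, and let $D\subseteq[n-1]$. There is a standard tableau of shape $A$ with descent set $D$ if and only if, for all $k,l\geq0$, deleting any $k$ rows and $l$ columns of $R_D$ leaves at least $\rho_{k,l}(A)$ cells.
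\end{theorem}

\begin{exam}
Let $A=(3,3)$ and $D=\{1,3\}$. The ribbon has rows $\{1\}$, $\{2,3\}$, $\{4,5,6\}$ and columns $\{1,2\}$, $\{3,4\}$, $\{5\}$, $\{6\}$. All the conditions with $k=0$ or $l=0$ hold. But deleting the row $\{4,5,6\}$ and the column $\{1,2\}$ leaves one cell, while $\rho_{1,1}(A)=2$. Indeed, the five tableaux of shape $(3,3)$ have descent sets $\{3\}$, $\{2,4\}$, $\{2,5\}$, $\{1,4\}$ and $\{1,3,5\}$.
\end{exam}

The \emph{$F$-support} of $A$ is the set of all $D$ such that $F_D$ occurs in $s_A$. The \emph{row overlap partition} $\rows_k(A)$ lists, for each $k$ consecutive rows of $A$, the number of columns common to all of them. We write $\mu\preceq\nu$ if $\mu_1+\dots+\mu_i\leq\nu_1+\dots+\nu_i$ for all $i$, without requiring $|\mu|=|\nu|$. The following statement is McNamara's conjecture \cite{Mc2}.

\begin{cor}
Let $A$ and $B$ be skew shapes of the same size. The $F$-support of $A$ contains that of $B$ if and only if $\rows_k(A)\preceq\rows_k(B)$ for all $k$. In particular, two skew shapes have the same $F$-support if and only if they have the same row overlap partitions.
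\end{cor}

\begin{proof}
The ``only if'' part is proved in \cite{Mc2}. For the converse, note that $\rho_{k-1,l}(A)=\sum_i\max(\rows_k(A)_i-l,0)$. So the dominance relations give $\rho_{k,l}(A)\leq\rho_{k,l}(B)$ for all $k,l$. Every set $D$ satisfying the conditions of Theorem \ref{des} for $B$ then satisfies them for $A$.
\end{proof}

Let $\rows(D)$ and $\cols(D)$ be the partitions formed by the row lengths and the column lengths of $R_D$.

\begin{cor}\label{two}
Let $D,D'\subseteq[n-1]$. There is a permutation $w\in\fs_n$ with $\Des(w)=D$ and $\Des(w^{-1})=D'$ if and only if
\[
\rows(D)\preceq\cols(D')^t\qquad\text{and}\qquad\cols(D)\preceq\rows(D')^t,
\]
where $t$ denotes the conjugate partition.
\end{cor}

\begin{proof}
Such permutations correspond to standard tableaux of shape $R_{D'}$ with descent set $D$. A ribbon has $\rho_{k,l}=0$ for $k,l\geq1$. The conditions of Theorem \ref{des} with $l=0$ give the first relation, and those with $k=0$ give the second.
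\end{proof}

\begin{rem}
The numbers of permutations in Corollary \ref{two} are the Cartan invariants of the $0$-Hecke algebra \cite{Ca}, so the corollary locates the zeros of its Cartan matrix. With $B$ a partition, Theorem \ref{gen} lists the irreducible constituents of the Specht module of any forest. It also applies to Stanley symmetric functions, which are of the form $s_B$ \cite{RS}, and hence to descent sets of reduced words.
\end{rem}

\section{Peak sets of shifted tableaux}

Let $J=\{i_1<\dots<i_p\}$ be a peak set in $[n]$, and put $i_0=1$ and $i_{p+1}=n$. The \emph{blocks} of $J$ are the intervals $[i_s,i_{s+1}]$ for $0\leq s\leq p$. Consecutive blocks share a peak, and every block contains a number that is not a peak.

We attach to $J$ a looped forest $G_J$ whose edges correspond to the elements of $[n]$. Its main vertices are the blocks, and each peak is an edge joining the two blocks that contain it. Of the other numbers in a block, one is the loop and the rest are the pendant edges at that block.

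\subsection{Preliminaries}
Let $y$ be an involution in $\fs_N$, and let $s_a=(a,a+1)$. Let the letter $a$ act on involutions by sending $z$ to $zs_a$ if $s_az=zs_a$, and to $s_azs_a$ otherwise. An \emph{involution word} for $y$ is a shortest word carrying the identity to $y$. The \emph{involution Stanley symmetric function} $\hat F_y$ is the sum of $F_{\Des(\mathbf a)}$ over these words $\mathbf a$; see \cite{HMP}. For $N>n$ define the involution
\[
y_J=(i_0,\,i_1+1)(i_1,\,i_2+1)\cdots(i_p,\,i_{p+1}+1).
\]

\begin{lem}\label{inv}
We have $\hat F_{y_J}=\Phi_J$.
\end{lem}

\begin{proof}
Consider a word with distinct letters. We claim that the involution it produces has one factor
\[
(b,\,j_1+1)(j_1,\,j_2+1)\cdots(j_q,\,c+1)
\]
for each maximal interval $[b,c]$ of its letters, where $j_1<\dots<j_q$ are the letters of the interval that occur after both of their neighbors. To see this, append a new letter $a$. If neither $a-1$ nor $a+1$ has occurred, the cycle $(a,a+1)$ is created. Otherwise we conjugate by $s_a$. Then a cycle ending at $a$ is extended to $a+1$, and a cycle starting at $a+1$ is extended to $a$. The claim follows by induction.

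Thus a word $w\in\fs_n$ produces $y_J$ exactly when $\Peak(w^{-1})=J$. Every word producing $y_J$ contains each $a\in[n]$, since $y_J$ does not preserve $[a]$. Hence these permutations are all the involution words for $y_J$.
\end{proof}

Let $LG$ be the Lagrangian Grassmannian of $V\oplus V^*$. Taking graphs identifies the space $\cS$ of symmetric forms on $V$ with an open subset of $LG$. Translations of $\cS$ and the congruence action of $GL(V)$ extend to elements of the symplectic group. The tangent space at the origin is $\cS$, and the stabilizer of the origin acts on it through $GL(V)$. We use three known results.

(a) There is a ring homomorphism to $H^*(LG)$ that sends $Q_\nu$ to the Schubert class $\sigma_\nu$ of codimension $|\nu|$ if $\nu_1\leq N$, and to $0$ otherwise \cite{Pr}. Let $X_\la$ be a Schubert variety of dimension $|\la|$ whose class is Poincar\'e dual to $\sigma_\la$.

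(b) The variety $X_\la$ can be translated so that its open cell contains the origin and has tangent space $\cS(\la)$ there. A Schubert variety of class $\sigma_\mu$ can be translated in the same way so that its tangent space consists of the symmetric forms whose entries in the shifted diagram of $\mu$ vanish \cite{PS}.

(c) Regard an involution $y\in\fs_N$ as a symmetric permutation matrix. Let $Z_y$ be the closure in $LG$ of its orbit $\{byb^{T}:b\text{ invertible and lower triangular}\}$. Then $[Z_y]$ is a positive multiple of the image of $\hat F_y$ under the map in (a) \cite{Paw}.

\begin{lem}\label{slink}
Let $A=\la/\mu$ be a shifted skew shape with $n$ cells. Then $g(A,J)>0$ if and only if the equations of $G_J$ have no nonzero solution in $\cS(A)$.
\end{lem}

\begin{proof}
Take $N>\max(n,\la_1)$ and $y=y_J$. The tangent space of $Z_y$ at $y$ consists of the matrices $\zeta y+y\zeta^T$ with $\zeta$ lower triangular. It is therefore defined by the equations $M_{ac}=0$ for the pairs $c\leq a$ with $a<y(c)$ and $c<y(a)$. These are the pairs
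\[
c=i_s,\qquad a\in[i_s,i_{s+1}],\qquad 0\leq s\leq p,
\]
except that $a=i_s+1$ is omitted when $s\geq1$. Viewed as edges, they form the graph $G_J$ with main vertices $i_0,\dots,i_p$.

By \eqref{skewpeak}, Lemma \ref{inv}, (a) and (c), we have $g(A,J)>0$ if and only if the intersection number of $X_\la$, $\sigma_\mu$ and $Z_y$ is positive. Each of the three varieties has a dense orbit under a subgroup of the symplectic group. Translate them so that these orbits pass through the origin, with tangent spaces $\cS_1,\cS_2,\cS_3$ given by (b) and the preceding paragraph. We claim that the intersection number is positive exactly when
\begin{equation}\label{trans}
g_1\cS_1\cap g_2\cS_2\cap g_3\cS_3=0
\end{equation}
for some, and hence for generic, $g_1,g_2,g_3\in GL(V)$.

The argument is that of \cite{Be,PS}. By Kleiman's theorem \cite{Kl}, general translates of the three varieties meet transversally and only at points of the dense orbits. If there is such a point, move it to the origin. The three tangent spaces are then $GL(V)$-translates of the $\cS_i$, which gives \eqref{trans}. Conversely, \eqref{trans} gives three translates that meet transversally at the origin. This intersection point persists under all small perturbations, so general translates meet.

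The spaces $\cS_1$ and $\cS_2$ are stable under opposite Borel subgroups of $GL(V)$, whose product is dense. So we may take $g_1=g_2=1$ in \eqref{trans}. Now $\cS_1\cap\cS_2=\cS(A)$, and a generic translate of $\cS_3$ is the solution space of the equations of $G_J$.
\end{proof}

\subsection{The criterion}

We can now state our second main result.

\begin{theorem}\label{peak}
Let $A$ be a shifted skew shape with $n$ cells, and let $J$ be a peak set in $[n]$. There is a standard tableau of shape $A$ with peak set $J$ if and only if the following conditions hold for every $k\geq0$ and every set $U$ obtained from $[n]$ by deleting $k$ blocks of $J$.
\begin{enumerate}
\item $|U|\geq\rho_{k,k}(A)$.
\item $|U\setminus J|\geq\kappa_k(A)$.
\item If $\gamma\in\{3,4\}$ and $U$ consists of exactly two maximal intervals, each having $2\gamma-3$ elements of which $\gamma-2$ are peaks, then $\delta(A)<k+\gamma$.
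\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the set of deleted blocks. The edges of $G_J\setminus S$ are the elements of $U$, and its loops and pendant edges are the elements of $U\setminus J$. Its components correspond to the maximal intervals of $U$. A component with $q$ main vertices contains $q-1$ peaks, and it has no pendant edges exactly when it has $2q-1$ edges. So the hypothesis in (3) says that $G_J\setminus S$ is exceptional of order $\gamma$. By Lemma \ref{loop}, the three conditions hold for all $S$ exactly when the equations of $G_J$ have no nonzero solution in $\cS(A)$. Now apply Lemma \ref{slink}.
\end{proof}

With \eqref{straight}, this determines the support of the expansion in \cite[\S4.3]{JL}.

\begin{cor}\label{str}
Let $\la$ be a strict partition of $n$. Then $P_\la$ occurs in $\Phi_J$ if and only if, for all $k$ and $U$ as above,
\[
|U|\geq\la_{k+1}+\la_{k+2}+\cdots,\qquad|U\setminus J|\geq\la_{k+1},
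\]
and $\ell(\la)<k+\gamma$ whenever $U$ has the form described in Theorem \ref{peak}(3).
\end{cor}

\begin{exam}
The twelve standard tableaux of shifted shape $(4,3,2,1)$ have the peak sets
\begin{gather*}
247,\quad258,\quad357,\quad358,\quad368,\quad369,\quad468,\quad479,\\
2468,\quad2469,\quad2579,\quad3579.
\end{gather*}
The remaining peak set with four elements, $J=\{2,4,7,9\}$, satisfies both systems of inequalities in Corollary \ref{str}. It is excluded because deleting the block $[4,7]$ leaves $U=[1,3]\cup[8,10]$, while $\ell(\la)=1+3$. Similarly, for $\la=(5,4,3,2,1)$ the set $J=\{2,4,6,10,12,14\}$ violates only the condition with $\gamma=4$. So neither obstruction can be dropped.
\end{exam}

\begin{cor}
Let $D\subseteq[n-1]$ and let $J$ be a peak set in $[n]$. There is a permutation $w\in\fs_n$ with $\Peak(w)=J$ and $\Des(w^{-1})=D$ if and only if no row or column of $R_D$ has more than $n-|J|$ cells.
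\end{cor}

\begin{proof}
Translate $R_D$ to the right of the main diagonal, so that it becomes a shifted skew shape $A$. The permutations in question correspond to its standard tableaux with peak set $J$. We have $\delta(A)=0$, and $\rho_{k,k}(A)=\kappa_k(A)=0$ for $k\geq1$. The only remaining condition in Theorem \ref{peak} is $\kappa_0(A)\leq n-|J|$, and $\kappa_0(A)$ is the greatest length of a row or column of $R_D$.
\end{proof}

We end with two questions.

(i) Our proofs show that the required tableaux exist, but do not construct them. Is there a direct combinatorial rule that produces a tableau from the conditions of Theorem \ref{des} or Theorem \ref{peak}?

(ii) Let $A$ and $B$ be shifted skew shapes of the same size. By Theorem \ref{peak}, every peak set of $B$ occurs for $A$ as soon as $\delta(A)\leq\delta(B)$ and
\[
\rho_{k,k}(A)\leq\rho_{k,k}(B),\qquad\kappa_k(A)\leq\kappa_k(B)\qquad\text{for all }k.
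\]
These conditions are not necessary. The shifted shape $(3,1)$ and a $2\times2$ square have the same peak sets but different values of $\kappa_0$ and $\delta$. Can the invariants be normalized so that the resulting comparison is necessary as well as sufficient?

\end{document}
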